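# Infinitely many trapped modes in a planar waveguide with slightly distorted walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Laplace operator in a smooth planar waveguide with straight outlets can have infinitely many eigenvalues embedded in its continuous spectrum, and that such waveguides are dense. Every smooth waveguide with one outlet acquires an unbounded sequence of eigenvalues after a compactly supported deformation that is arbitrarily small in $C^\infty$. So does every smooth waveguide with two outlets whose closure contains no straight line. The result holds for both the Dirichlet and the Neumann conditions, and no symmetry is assumed. It yields infinitely many series of eigenfunctions localized at the ends of a thin strip.

## 1. Introduction

### 1.1. Setting of the spectral problem

Let $\Pi\subset\mathbb R^2$ be a connected open set with $C^\infty$ boundary, made of a bounded junction and finitely many outlets, at least one. The outlets have disjoint closures. In its own Cartesian coordinates, each of them is a half-strip
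$$\{(y,z):\ 0<y<d,\ z>-1\},\tag{1.1}$$
whose width $d$ may depend on the outlet. We put $z=-1$ on the junction, so that $\{z<c\}$ is the bounded part left after cutting all the outlets. In the *waveguide* $\Pi$ we study the problem
$$-\Delta u=\lambda u\ \text{ in }\Pi,\qquad \mathcal Bu=0\ \text{ on }\partial\Pi .\tag{1.2}$$

Here either $\mathcal Bu=u$ on the whole wall $\partial\Pi$, or $\mathcal Bu=\partial_\nu u$ on the whole wall, where $\nu$ is the outward normal. The remaining Cauchy datum is denoted by $\gamma u$. Thus $\gamma u=\partial_\nu u$ in the Dirichlet case and $\gamma u=u$ in the Neumann case. Let $H$ be $H^1_0(\Pi)$ or $H^1(\Pi)$, respectively. Functions are real unless we say otherwise. A *trapped mode* is a nonzero $u\in H$ such that
$$a(u,w):=\int_\Pi(\nabla u\cdot\nabla w-\lambda uw)\,dx=0,\qquad w\in H.\tag{1.3}$$

The *thresholds* of an outlet are the numbers $\mu_p=(\pi p/d)^2$, with $p\ge1$ in the Dirichlet case and $p\ge0$ in the Neumann case. The continuous spectrum is the half-line beginning at the lowest threshold. For a compactly supported vector field $V$ that is small in $C^1$, we write $\Pi_V=(\mathrm{id}+V)(\Pi)$.

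Two hypotheses will be used:
$$\overline\Pi\ \text{ contains no straight line};\tag{1.4}$$
$$\text{there are $c_0$ and $E_n\to\infty$ such that every outlet has a threshold in each }[E_n,E_n+c_0].\tag{1.5}$$
Both are automatic for one outlet. Hypothesis (1.5) is also automatic for two outlets, since Dirichlet's approximation theorem gives infinitely many $p,q$ with $p/d_1-q/d_2=O(1/p)$. It holds for any number of outlets of commensurable widths. In particular, both hypotheses hold for a smooth strip bent through an arbitrarily small nonzero angle.

### 1.2. Trapped modes in the continuous spectrum

Cardone, Durante and Nazarov [5] showed that eigenfunctions of a thin cylinder localize at its ends when the limit problem in a semi-infinite cylinder has trapped modes below the continuous spectrum. For the Neumann problem all trapped modes are embedded. There they assumed a mirror symmetry, following Evans, Levitin and Vassiliev [11]. For the Dirichlet problem they recalled Rellich's theorem [17], which excludes trapped modes when the end is a graph over the cross-section. It is natural to ask how much trapping is possible in general, and whether it can persist at arbitrarily high frequencies.

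In dimension three or more, and on manifolds with cylindrical ends, a continuous symmetry can produce infinitely many embedded eigenvalues [18, 9, 15]. This mechanism is not available in the plane. Planar constructions based on an evident or hidden symmetry give finitely many eigenvalues, though their number can be large [11, 10, 12]. Without symmetry, an embedded eigenvalue is unstable and tends to become a resonance [1].

The closest earlier work is Nazarov's method of enforced stability [14], which keeps an embedded eigenvalue by tuning finitely many geometric parameters. Related constructions are given in [6, 8]. They operate at a bounded frequency. We know of no earlier example of a planar waveguide with straight outlets and infinitely many trapped modes.

Our main result, Theorem 6, is the following. *Under (1.4) and (1.5), there are compactly supported fields $V$, arbitrarily small in $C^\infty$, for which problem (1.2) in $\Pi_V$ has an unbounded sequence of eigenvalues.* This applies even to smooth convex semi-strips, where the Dirichlet problem has no eigenvalues before the deformation.

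The difficulty is that trapping at the frequency $k=\sqrt\lambda$ requires the exact cancellation of about $k$ outgoing waves. The cancellation must be achieved by a deformation that is small with many derivatives, and it must not destroy the eigenvalues created earlier. Moreover, a displacement of the wall acts on a mode only where the mode is not too small, that is, where it *lights* the wall.

We start from an approximate mode just below a threshold, carried by straight pieces of the outlets. A tiny corrugation of the lit wall makes this mode emit and reabsorb much weaker beams, which light further pieces of the wall. Finitely many such steps light enough of the wall to control all radiation at a cost polynomial in $k$. The error is smaller than every power of $1/k$, so it can then be removed exactly.

Several tools are borrowed. These are Gaussian beams [16, 2], the duality between control and observation [3], an estimate across a rectangle as in [4], and the device of taking a nodal line or a streamline as the wall, as in [13]. Lemma 2 is a version of enforced stability.

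### 1.3. Plan of the paper

Section 2 contains the billiard geometry and a lemma which preserves finitely many eigenvalues. In Section 3 we construct approximate trapped modes that light almost the whole wall. In Section 4 we make them exact and prove the theorem. Section 5 returns to thin domains.

## 2. The waveguide and its deformations

### 2.1. Reduction to a bounded domain

Transplanting the form (1.3) from $\Pi_V$ to $\Pi$ gives
$$a_V(u,w)=\int_\Pi\big((I+\nabla V)^{-\top}\nabla u\cdot(I+\nabla V)^{-\top}\nabla w-\lambda uw\big)\det(I+\nabla V)\,dx.\tag{2.1}$$
Let $a'_V$ be the part of $a_V$ linear in $V$, and let $P=\Delta+\lambda$. For smooth $u,w$ with $\mathcal Bu=\mathcal Bw=0$, integration by parts gives Hadamard's formula
$$a'_V(u,w)=\int_{\partial\Pi}(V\cdot\nu)\,Q(u,w)+\int_\Pi\big((V\cdot\nabla u)Pw+(V\cdot\nabla w)Pu\big).\tag{2.2}$$
With the prime denoting the arclength derivative,
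$$Q(u,w)=-\partial_\nu u\,\partial_\nu w\ \ \text{(Dirichlet)},\qquad Q(u,w)=u'w'-\lambda uw\ \ \text{(Neumann)}.\tag{2.3}$$

Suppose that the outlets are straight and undeformed for $z\ge L-2$. There we write $u_p(z)$ for the transverse Fourier coefficients of $u$. Put $\kappa_p=\kappa_p(\lambda)=(\mu_p-\lambda)^{1/2}$ for $\mu_p>\lambda$. Let $\mathcal H$ consist of the restrictions of elements of $H$ to $\{z<L\}$, with the $H^1$ norm. Let $\mathcal H_0\subset\mathcal H$ be defined by the conditions $u_p(L)=0$ for all $\mu_p\le\lambda$, in all outlets.

Define $b_V(u,w)$ as the integral (2.1) over $\{z<L\}$ plus the sum
$$\sum_{\rm outlets}\ \sum_{\mu_p>\lambda}\kappa_p\,u_p(L)w_p(L),$$
and put $b=b_0$. By separation of variables, $\lambda$ is an eigenvalue in $\Pi_V$ if and only if the operator
$$\mathcal H_0\ni u\mapsto b_V(u,\cdot)\in\mathcal H^*\tag{2.4}$$
has a nontrivial kernel.

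The operator (2.4) is Fredholm, because $b_V$ is a compact perturbation of a coercive form and $\mathcal H_0$ has finite codimension. It depends smoothly on $V\in C^1$. Injective Fredholm operators form an open set. Hence *the set of fields $V$ for which a given $\lambda$ is an eigenvalue is closed in $C^1$*.

The cokernel of (2.4) is identified with the finite-dimensional space
$$\mathcal W_\lambda=\{w\in\mathcal H:\ b(u,w)=0\ \text{ for all }u\in\mathcal H_0\}$$
when $V=0$. If $\lambda$ is not a threshold, its elements extend to bounded solutions of (1.2).

### 2.2. Billiard rays

Fix a waveguide $\Pi^\circ$ satisfying (1.4) and (1.5). Given $0<z_*<z^*$, take an open disc containing the closure of $\Pi^\circ\cap\{z<z^*\}$. Remove from it the closed cross-sections $\{z=z_*\}$ and the closed tails $\{z\ge z^*\}$ of the outlets, and call the remaining open set $\mathcal G$. We put $L=z^*+2$.

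A waveguide $\Pi=\Pi^\circ_V$ is *admissible* if $V\in C_c^\infty(\mathcal G)$ and $\|V\|_{C^2}<\varepsilon_0$. Its outlets are straight near $z=z_*$ and for $z>z^*-\eta$, with some $\eta>0$. These short straight pieces will be used to create the next eigenvalue.

A *chord* is a segment whose interior lies in $\Pi$ and which meets the wall transversally at both ends. A *ray* is a finite chain of chords obeying the reflection law. Its reflection points are called *vertices*. Rays persist under small changes of a vertex, of a direction and of the wall.

Suppose that a class of *permitted* rays is specified by open conditions. For an open set $O\subset\partial\Pi$, put $O^{(0)}=O$. Let $O^{(i+1)}$ consist of $O^{(i)}$ and the vertices of all permitted rays with both ends in $O^{(i)}$. These sets are open, and their union is the *hull* of $O$.

**Lemma 1.** *There are $z_1>0$, $z_*=z_1+2$, $z^*>z_*+4$ and $\varepsilon_0>0$ such that every admissible $\Pi$ has the following properties.*

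*(i) Consider a half-line starting at a point of $\overline\Pi\cap\{z\ge z_1\}$, along which the coordinate $z$ of that outlet does not increase. It leaves $\overline\Pi$ before reaching the part $\{z\ge z_1\}$ of another outlet.*

*(ii) Let the outlets be straight near $z_-\in(z_*,z_*+1)$ and near $z_+\in(z^*-1,z^*)$. Let $D$ be a wall point with $z^*-1<z(D)<z_+$. Permit the rays that avoid $D$ and have their ends in $\mathcal G$. If an open set $O\subset\partial\Pi\setminus\{D\}$ contains all wall points with $z=z_-$ or $z\ge z_+$, then its hull is $\partial\Pi\setminus\{D\}$.*

**Proof.** *Step 1: the choice of $z_1$.* A line parallel to an outlet and meeting its closed cross-section $\{z=0\}$ stays in $\overline{\Pi^\circ}$ for $z\ge0$. By (1.4), it leaves $\overline{\Pi^\circ}$ in the opposite direction. By compactness, there are $\eta>0$ and a disc, containing the $\eta$-neighbourhoods of these cross-sections, with the following property. Every line passing within $\eta$ of such a cross-section, at an angle at most $\eta$ to the axis, reaches in the direction of decreasing $z$ a point of the disc at distance greater than $\eta$ from $\Pi^\circ$.

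Take $z_1$ so large that the parts $\{z\ge z_1-1\}$ of the outlets miss this disc and $(d+2\eta)/z_1<\eta$ for all the widths. Let $\varepsilon_0<\eta$ be small. A half-line as in (i) either leaves $\overline\Pi$ before reaching $z=0$, or lies on one of the lines just described. This proves (i).

*Step 2: a hull in $\Pi^\circ$.* For this step, permit all rays whose ends are not on $\{z=z_*\}$. Let $\Lambda$ be the hull of $\partial\Pi^\circ\cap\{z>z_*+1\}$. We show that $\Lambda=\partial\Pi^\circ$.

At every wall point, almost every inward direction is the direction of a chord. Indeed, only finitely many directions can escape without meeting the wall, and the directions of tangency form a null set by Sard's theorem. So the billiard map and its iterates are defined almost everywhere. They are injective and preserve the measure $\cos\vartheta\,d\vartheta\,ds$.

Consider the initial data over $\Lambda$ that never return to $\Lambda$. Their forward images are pairwise disjoint and lie over the compact set $\partial\Pi^\circ\setminus\Lambda$. Hence these data form a null set. It follows that if a chord joins a point of $\Lambda$ to $q'$, then $\Lambda$ is dense near $q'$.

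Now let $q\in\overline\Lambda$, and let $qq'$ be a chord. Moving $q$ slightly into $\Lambda$, we find that $\Lambda$ is dense near $q'$. Reversing the chord, we find that it is dense near $q$. Thus $\overline\Lambda$ is a union of components of the wall, and no chord joins it to another component. It contains all unbounded components.

If any components remained, they would be closed curves with $\Pi^\circ$ on their outer side. A chord from their farthest point from the origin would then end in $\overline\Lambda$, which is impossible. So $\Lambda$ is dense.

Finally, fix any wall point $q$. The far end of a chord from $q$ is a local diffeomorphism as a function of the direction. Therefore the directions of chords ending in $\Lambda\setminus\{z=z_*\}$ form an open dense set. This set meets its own reflection in the normal at $q$. Hence $q\in\Lambda$.

Apply compactness to $\partial\Pi^\circ\cap\{z\le z_*+2\}$, descending through the levels of the hull. Finitely many compact families of rays suffice to put this set in the hull. Choose $z^*$ so that they all lie in $\{z<z^*-2\}$. These families persist when $\varepsilon_0$ is small. To prove (ii), it therefore remains to show that the hull of $O$ contains the walls over $[z_-,z_+]$, except for $D$.

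*Step 3: a nearly straight outlet.* Take two points of one wall, with coordinates $z,z'\in[z_-,z_+]$. For small $\varepsilon_0$, the implicit function theorem joins them by a ray with one vertex on the opposite wall. The coordinate $M(z,z')$ of that vertex is $C^1$-close to $(z+z')/2$. Thus both partial derivatives of $M$ lie in $[\frac13,\frac23]$. Also $M(z_\pm,z_\pm)=z_\pm$.

The closure of the hull is stable under $M$, since a vertex at $D$ is avoided by a small move. Let $\ell$ be the largest distance in $z$ from a wall point over $[z_-,z_+]$ to the hull on the same wall, the maximum being taken over both walls. Every point of the interval has the form $M(z_-,z')$ or $M(z',z_+)$. Hence $\ell\le\frac23\ell$, and the hull is dense over $[z_-,z_+]$.

For $z_-<\zeta<z_+$, the level set $M=\zeta$ is the graph of a homeomorphism between two nondegenerate intervals. It contains a pair of points of the open dense hull. So the point with coordinate $\zeta$ belongs to the hull, unless it is $D$. $\blacksquare$

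### 2.3. Keeping finitely many eigenvalues

Single out one outlet and compute the numbers $\kappa_p$ in it. Call positive numbers $\lambda_1,\dots,\lambda_j$ *independent* if:

- none of them is a threshold of any outlet;
- $\kappa_p(\lambda_i)\kappa_q(\lambda_i)\ne\lambda_i$ for all $i,p,q$;
- the sets $\mathcal D_i=\{\kappa_p(\lambda_i),\ \kappa_p(\lambda_i)+\kappa_q(\lambda_i)\}_{p,q}$ are pairwise disjoint.

Each $\kappa_p$ decreases strictly in $\lambda$. Thus an independent list can be extended by any positive number outside a countable set.

A *tail point* is a wall point of the chosen outlet which lies in $\mathcal G$, strictly beyond the last place where this outlet is not straight.

**Lemma 2.** *Let an admissible $\Pi$ have independent eigenvalues $\lambda_1,\dots,\lambda_j$. There is a smooth map $F$ with values in a finite-dimensional space, defined on small $C^1$ fields vanishing outside $\mathcal G$, such that:*

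- *$F(0)=0$, and $F(V)=0$ implies that all $\lambda_i$ are eigenvalues in $\Pi_V$;*
- *$F'(0)$ is surjective on the smooth fields supported in any neighbourhood of any tail point.*

**Proof.** Let $U_i$ be a trapped mode for $\lambda_i$. The Lyapunov–Schmidt reduction for (2.4) gives a smooth function $u_i(V)\in\mathcal H_0$, with $u_i(0)=0$, such that $b_V(U_i+u_i(V),\cdot)$ vanishes as soon as its restriction to $\mathcal W_{\lambda_i}$ does. Let $F(V)$ be the list of these restrictions. By (2.2), the components of $F'(0)V$ are the functionals
$$w\mapsto\int_{\partial\Pi}(V\cdot\nu)\,Q(U_i,w),\qquad w\in\mathcal W_{\lambda_i}.$$

Suppose that surjectivity fails. Then $\sum_iQ(U_i,w_i)=0$ near the tail point, for some $w_i\in\mathcal W_{\lambda_i}$ not all zero. By analyticity this identity continues along the wall to infinity.

A nonzero solution cannot vanish in an outlet. Hence on this wall
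$$\gamma U_i=e^{-\kappa_pz}(c+o(1)),\qquad c\neq0.$$
If $w_i\ne0$, there are two possibilities. Either $\gamma w_i=\tau(z)+o(1)$ with a nonzero trigonometric sum $\tau$, or $\gamma w_i=e^{-\kappa_qz}(c'+o(1))$ with $c'\ne0$. These expansions can be differentiated. Consequently
$$Q(U_i,w_i)=e^{-\delta_iz}(\tau_i(z)+o(1)),\qquad\delta_i\in\mathcal D_i,$$
with a nonzero trigonometric sum $\tau_i$, possibly constant. In the Neumann case $\tau_i$ equals $-c(\kappa_p\tau'+\lambda_i\tau)$ or $cc'(\kappa_p\kappa_q-\lambda_i)$, so it is nonzero there too.

The rates $\delta_i$ are distinct. The term with the smallest rate cannot be cancelled, which is a contradiction. $\blacksquare$

## 3. Approximate trapped modes

### 3.1. Conventions

In this section and in Sections 4.2–4.3 we fix an admissible $\Pi$ with independent eigenvalues $\lambda_1,\dots,\lambda_j$, where $j=0$ is allowed. We also fix an integer $m\ge10$ and a sequence
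$$\lambda=k^2\in[E_n-2,E_n-1],\qquad n\to\infty.\tag{3.1}$$
All assertions concern large $k$. Subsets of $\partial\Pi$, and the neighbourhoods implied by the word "near", do not depend on $k$.

A family of functions is *tempered* if its $C^p$ norms are $O(k^{\alpha(p+1)})$ for some $\alpha$ and all $p$. It is *negligible* if all its $C^p$ norms are $O(k^{-M})$ for all $M$. By interpolation, a tempered family with uniformly bounded support is negligible if its $L^2$ norm is $O(k^{-M})$ for all $M$.

Several constructions below have an arbitrary fixed order of accuracy $M$. *The exponents $\alpha$ and $C$ in their estimates never depend on $M$.* Multiplicative constants, and the required size of $k$, may depend on $M$. If we let $M$ tend to infinity sufficiently slowly with $k$ and enlarge the exponents slightly, we obtain negligible errors. We call this *diagonalization*.

We shall meet domains $\Omega=\Phi(\Pi)$, where $\Phi-\mathrm{id}$ is supported in $\mathcal G$, is tempered, and tends to zero in $C^m$. We identify $\partial\Omega$ with $\partial\Pi$ through $\Phi$. Near the wall we use the tempered coordinates $(s,\rho)$, where $s$ is the arclength of $\partial\Pi$ and $\rho$ is the distance to $\partial\Omega$. The symbols $H$, $a$, $b$ then refer to $\Omega$.

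Let $A$ be the nonnegative Laplacian in $\Omega$, also regarded as a map $H\to H^*$. Take an even Schwartz function $\varphi$ with $\varphi(1)=1$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$. Put
$$S=\varphi(\sqrt A/k),\qquad I-S=S_1(A-k^2).$$
The symbol of $S_1$ is $(1-\varphi(t/k))/(t^2-k^2)$. It is entire of exponential type at most $1/k$, and it is $O((k^2+t^2)^{-1})$ on the real line. By finite propagation speed [7], $S$ and $S_1$ enlarge supports by at most $1/k$. Moreover,
$$\|S_1f\|_H\le c\|f\|_{H^*},\qquad\|Sf\|_{L^2}\le ck\|f\|_{H^*},\qquad\|Sf\|_{C^p}\le c_pk^{\alpha(p+1)}\|f\|_{H^*}.\tag{3.2}$$
The first two bounds come from the spectral theorem. For the third, use $\|A^lSf\|_{L^2}\le c_lk^{2l+1}\|f\|_{H^*}$ and apply local elliptic estimates after a dilation by a power of $k$ which makes the wall uniformly smooth. Note that $\mathcal BSf=0$.

### 3.2. A mode just below a threshold

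Choose $z_->z_*$ so close to $z_*$ that the outlets are straight near $[z_*,z_-]$. Choose tail points $D_0,D$ and a number $z_+$ such that
$$z^*-1<z(D_0)<z(D)<z_+<z^*,$$
and such that all outlets are straight near $\{z\ge z_+\}$. For small $\eta$, take a smooth $\psi(z)\ge0$ whose zero set is
$$J=[z_--\eta,z_-+\eta]\cup[z_+-\eta,\infty).$$

By (1.5), in each outlet $k^2=\omega^2-\kappa^2$, where $\omega^2$ is a threshold and $1\le\kappa^2\le c_0+2$. Let $Y_0=\sin\omega y$ in the Dirichlet case and $Y_0=\cos\omega y$ in the Neumann case. For $l\ge1$ define
$$Y_l''+\omega^2Y_l=-Y_{l-1},\qquad Y_l(0)=Y_l'(0)=0.$$
Then $Y_l^{(p)}=O(k^{p-l})$ on bounded intervals. Put
$$\phi=\exp\big(-\kappa z-\psi(z)\log^2k\big),\qquad U_*=\sum_{l=0}^NY_l(y)\,(\partial_z^2-\kappa^2)^l\phi(z).\tag{3.3}$$
We have $PU_*=Y_N(\partial_z^2-\kappa^2)^{N+1}\phi$, and $\mathcal BU_*=0$ on $y=0$. Over $J$ the function $U_*$ equals $e^{-\kappa z}Y_0$. Over compact sets disjoint from $J$ it is negligible.

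We now move the other wall to $y=d+t(z)/\omega$. The boundary condition there is $U_*=0$ or $\partial_yU_*=\omega^{-1}t'\partial_zU_*$. After division by $\phi$ or by $\omega\phi$, respectively, it becomes
$$\sin t=\Upsilon(z,t,t').$$
The function $\Upsilon$ and all its derivatives are $O(k^{-1/2})$ on bounded sets, because the derivatives of $\log\phi$ are $O(\log^2k)$. Also $\Upsilon(z,0,0)=0$ on $J$. The iteration
$$t_0=0,\qquad t_{i+1}=\arcsin\Upsilon(z,t_i,t_i')$$
gains a factor $k^{-1/2}$ at each step, in all the $C^p$ norms. So $t_N$ is $O(k^{-1/2})$, vanishes on $J$, and solves the equation up to $O(k^{-N/2})$.

Multiply $t_N$ and $U_*$ by a cut-off function of $z$ which equals $1$ near $J$ and is supported close to $J$. Diagonalize in $N$, and subtract a negligible function to make the boundary condition exact. Do this in every outlet. The resulting displacement of the wall is induced by a field that is $O(k^{-1})$ in every $C^p$.

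By Lemma 2 and the implicit function theorem, we can add a field supported near $D_0$, with the same bounds, so that the sum $V_0$ satisfies
$$F(V_0)=0.\tag{3.4}$$
The function just constructed vanishes near $D_0$, so this addition does not affect it. Put $\Omega_0=\Pi_{V_0}$. The field $V_0$ vanishes near the cross-sections $z=z_*$, near the cross-section through $D$, and near the tails $\{z\ge z_+\}$.

We say that a function $U$ *lights* a set $O\subset\partial\Pi$ if, for some $p$ and $C$,
$$\sum_{l\le p}|\partial_s^l\gamma U|\ge k^{-C}\quad\text{on }O.\tag{3.5}$$
A *quasimode* is a triple $(\Omega,U,E)$ with the following properties.

1. The set $E\subset\partial\Pi\cap\mathcal G\setminus\{D\}$ is compact, and $\Omega=\Psi(\Omega_0)$. The field $\Psi-\mathrm{id}$ is tempered, is $O(k^{-m})$ in $C^m$, and is supported within distance $o(1)$ of $E$.
2. The function $U$ is tempered in $\overline\Omega$, satisfies $\mathcal BU=0$, and $PU$ is negligible.
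3. The function $U$ vanishes near $D$ and equals $e^{-\kappa z}Y_0$ near each tail $\{z\ge z^*\}$.
4. The function $U$ lights a neighbourhood of $E$.

Let $O_0$ be the set of wall points over the interior of $J$. We have obtained a quasimode with $\Omega=\Omega_0$ and $E=\emptyset$ which lights every compact subset of $O_0$.

### 3.3. An estimate in a boundary layer

Let a quasimode $(\Omega,U,E)$ light a bounded open set $O$, and let $E_1$ be compact with $E\subset E_1\subset O\cap\mathcal G$. Take a smooth $\psi_1(s)\ge0$, positive on $E_1$ and compactly supported in $O\cap\mathcal G$. Put $\chi=\exp(-1/\psi_1)$. Since $|\chi^{(l)}|\le c_l\psi_1^{-2l}\chi$, for each $l\geq1$ we have
$$|\chi^{(l)}|\le k\chi,\quad\text{except where $\chi$ and $\chi^{(l)}$ are smaller than every power of }1/k.\tag{3.6}$$

Choose an open set $\mathcal N\subset\mathbb R^2$ containing $\operatorname{supp}\chi$, with $\overline{\mathcal N}\subset\mathcal G\setminus\{D\}$ and $\overline{\mathcal N}\cap\partial\Pi\subset O$. Let $H_{\mathcal N}$ consist of the elements of $H$ supported in $\overline{\mathcal N}$.

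Fix a cut-off $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $\eta_\delta$ be a standard nonnegative mollifier supported in $[-\delta,\delta]$. For $f\in L^2(\partial\Pi)$ put
$$V_f=\chi(s)\,\zeta(R\rho)\,(\eta_\delta*f)(s)\,\nu(s).$$
The numbers $R$ and $1/\delta$ will be fixed powers of $k$. The fields $V_f$ with $\|f\|\le1$ are then uniformly tempered. Inside $\Omega$ they are supported in the layer $\Sigma=\{\rho<1/R,\ s\in\operatorname{supp}\chi\}$.

Define an operator between Hilbert spaces by
$$\mathcal A:H_{\mathcal N}\times L^2(\partial\Pi)\times H^*\to H^*,\qquad\mathcal A(v,f,r)=a(v,\cdot)+a'_{V_f}(U,\cdot)+k^{-M}r.$$
For $w\in H$ put $[w]=\|\mathcal A^*w\|$. This norm controls the residual of $w$ in $\mathcal N$ and the functional $f\mapsto a'_{V_f}(U,w)$. Also $\|w\|_H\le k^M[w]$.

**Lemma 3.** *One can choose $R$, $\delta$ and $C$, independently of $M$, so that for all $w\in H$*
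$$\|\chi\,\gamma Sw\|_{L^\infty}+\big\|\chi\,(|w|+|\nabla w|)\big\|_{L^2(\Sigma)}\le k^C[w].\tag{3.7}$$

**Proof.** Put $w_0=Sw$, $g=\gamma w_0$ and $G=\|\chi g\|_{L^\infty}$. By (3.2) and the locality of $S$ and $S_1$, near $\operatorname{supp}\chi$ we have
$$\|w-w_0\|_{H^1}\le c[w],\qquad\|Pw_0\|_{C^p}\le c_pk^{\alpha(p+1)}[w],\qquad\|w_0\|_{C^p}+\|g\|_{C^p}\le c_pk^{\alpha(p+1)+M}[w].\tag{3.8}$$
Increase $\alpha$ so that these bounds hold in the coordinates $(s,\rho)$ and so that $\alpha$ also serves for the coefficients of $\Delta$ in these coordinates. Set $R=k^{2\alpha+1}$.

*Step 1: the trace controls the layer.* The interpolation inequality
$$\|(\chi g)^{(p)}\|_\infty\le c\big(R^pG+R^{p-N}\|(\chi g)^{(N)}\|_\infty\big),$$
with $N$ large, gives $\|(\chi g)^{(p)}\|_\infty\le cR^p(G+[w])$. By the Leibniz rule, (3.6) and induction on $p$,
$$\chi|g^{(p)}|\le c_pR^p(G+[w]).\tag{3.9}$$

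In the variables $Rs,R\rho$, the operator $R^{-2}P$ has uniformly smooth coefficients. The equation expresses every derivative of $w_0$ on the wall through derivatives of $g$ and of $Pw_0$. Hence (3.9) also holds for all derivatives of $w_0$ of order $p$ at $\rho=0$.

Expand $w_0$ and $\nabla w_0$ in $\rho$ to order $N$. For $\rho<1/R$, the remainder is $O(R^{-N}k^{\alpha(N+2)+M}[w])$, which is at most $[w]$ when $N$ is large. Thus
$$\chi\,(|w_0|+|\nabla w_0|)\le cR\,(G+[w])\quad\text{in }\Sigma .$$
It remains to prove $G\le k^C[w]$. We may assume that $G\ge[w]>0$.

*Step 2: a lower bound for $Q=Q(U,w_0)$.* Let $|\chi g|$ attain its maximum at $s_0$. Then $|\chi g|\ge G/2$ for $|s-s_0|\le(kR)^{-1}$. Let $r\le(kR)^{-1}$ be a sufficiently high power of $1/k$. By (3.5), Taylor's formula and the equivalence of norms on polynomials of degree $p$,
$$\max_{|s-s_0|\le r}|\gamma U|\ge cr^pk^{-C}.$$
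Hence $\|\chi g\,\gamma U\|_\infty\ge k^{-C_1}G$ for some $C_1$. We claim that
$$\|\chi Q\|_\infty\ge k^{-C_1}G.\tag{3.10}$$

In the Dirichlet case this is immediate from (2.3). In the Neumann case, consider a maximum point of $|\chi gU|$. Since $G\ge[w]$, (3.8) bounds $\chi$ below at this point by a power of $1/k$. So $|\chi'|\le k\chi$ there. At this point $g'/g=-U'/U-\chi'/\chi$, and therefore
$$|\chi Q|=|\chi gU|\,\Big|\Big(\frac{U'}U\Big)^2+\frac{U'}U\,\frac{\chi'}\chi+k^2\Big|\ge\frac34k^2|\chi gU|.$$
This proves (3.10).

*Step 3: an upper bound for $Q$.* By (3.6) and (3.9), $|\chi Q|+|(\chi Q)'|\le k^{C_2}G$. Neither $C_1$ nor $C_2$ depends on $\delta$. We now take $\delta=k^{-C_1-C_2-1}$.

Formula (2.2), the bounds (3.8), the negligibility of $PU$ and the definition of $[w]$ give
$$\Big|\int_{\partial\Omega}(\eta_\delta*f)\,\chi Q\Big|\le k^{C}[w]\,\|f\|_{L^2}.$$
Choose $f=\eta_\delta(\cdot-s_1)$, where $s_1$ is a maximum point of $|\chi Q|$. Then $\eta_\delta*f$ is a probability density supported within $2\delta$ of $s_1$. With a larger $C$ we obtain
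$$\|\chi Q\|_\infty\le k^C[w]+c\,\delta k^{C_2}G.$$
By (3.10), the last term can be absorbed, and $G\le k^{C}[w]$ follows after a further increase of $C$. $\blacksquare$

### 3.4. Absorption of a weak wave by a lit wall

We keep the notation of Section 3.3. The next lemma adds to $U$ a weak wave which violates the boundary condition only on the lit part of the wall.

**Lemma 4.** *Let $B$ be tempered in $\overline\Omega$ and vanish near $D$ and near the tails $\{z\ge z^*\}$. Suppose that $PB$ is negligible and that $\mathcal BB$ is negligible outside $E_1$. For every sufficiently large $\beta$ there is a quasimode $(\Omega',U',\operatorname{supp}\chi)$ which lights $O$ and for which*
$$\gamma U'-\gamma(U+k^{-\beta}B)\quad\text{is negligible outside }O.$$
*The required size of $\beta$ depends on $B$ only through its exponent $\alpha$.*

**Proof.** Subtract from $B$ the function $\zeta(R\rho)B(s,0)$ in the Dirichlet case, or $\zeta(R\rho)\,\rho\,\partial_\rho B(s,0)$ in the Neumann case. The result $B_1$ is tempered, $\mathcal BB_1=0$, and $\gamma B_1=\gamma B$. The function $PB_1$ is negligible outside the part of $\Sigma$ over $E_1$, where $\chi\ge c>0$.

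Put $\varepsilon=k^{-\beta}$. We solve
$$a_{V_f}(U+\varepsilon B_1+v,\cdot)+k^{-M}r=0\tag{3.11}$$
for $X=(v,f,r)$. This equation reads $\mathcal AX+\mathcal Q(X)=0$, where
$$\mathcal Q(X)=a(U+\varepsilon B_1,\cdot)+(a_{V_f}-a-a'_{V_f})(U,\cdot)+(a_{V_f}-a)(\varepsilon B_1+v,\cdot).$$

Give $H^*$ the norm dual to $[\,\cdot\,]$. Then $\mathcal A^*(\mathcal A\mathcal A^*)^{-1}$ is a right inverse of $\mathcal A$ of norm one. By (3.6),
$$|\nabla V_f|\le k^C\|f\|\,(\chi+k^{-M})\,\mathbf 1_\Sigma\quad\text{in }\Omega.$$
The coefficients in (2.1) are smooth functions of $\nabla V$. Hence Lemma 3 gives $\|\mathcal Q(0)\|\le k^C\varepsilon$. It also shows that the Lipschitz constant of $\mathcal Q$ on the ball $\|X\|\le\varrho\le k^{-C}$ is at most $k^C(\varrho+\varepsilon)$. Here $C$ is independent of $M$ and $\beta$. For $\beta>2C+1$, the contraction principle solves (3.11) with $\|X\|\le2k^C\varepsilon$.

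Let $\Omega'=\Omega_{V_f}$. For large $\beta$ we have $\|V_f\|_{C^m}\le k^{-m}$. Let $U^\sharp$ be the function $U+\varepsilon B_1+v$ transported to $\Omega'$. By (3.11), its residual is $O(k^{-M})$ in $H^*$.

Put $U'=SU^\sharp$, using the operator $S$ of $\Omega'$. By (3.2), $U'$ is tempered with an exponent independent of $M$ and $\beta$, and
$$\|U'-U^\sharp\|_H=O(k^{-M}),\qquad\|PU'\|_{C^p}=O(k^{\alpha(p+1)-M}).$$
By locality, $U'=U^\sharp$ near $D$ and near the tails, where $U^\sharp$ is already an exact solution.

Transported back to $\Omega$, the difference $U'-U$ is tempered and is $O(k^C\varepsilon)$ in $L^2$. By interpolation it is $O(k^{C_p}\varepsilon^{1/2})$ in $C^p$. Hence (3.5) survives when $\beta$ is large.

Outside $\overline{\mathcal N}$, both $v$ and $V_f$ vanish. There $U'-U-\varepsilon B_1$ is tempered and is $O(k^{-M})$ in $L^2$. Diagonalization in $M$ completes the proof. $\blacksquare$

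### 3.5. Lighting the wall

We use Gaussian beams in the following standard form [16, 2]. Given a ray and an integer $N$, there is a complex function
$$\sum_i\mathsf a_i\,e^{ik\Theta_i},\qquad\operatorname{Im}\Theta_i\ge0,$$
defined near the closed domain, with one term for each chord. It has these properties.

- The amplitude $\mathsf a_i$ is a polynomial in $1/k$ with smooth coefficients supported in a prescribed neighbourhood of the chord. Its leading coefficient does not vanish on the chord.
- On the chord, $\Theta_i$ is real and $\nabla\Theta_i$ is the unit velocity.
- At a vertex the two adjacent phases agree. The leading amplitudes are opposite in the Dirichlet case and equal in the Neumann case.
- The Helmholtz equation holds up to $O(k^{-N})$. So does the boundary condition, except near the two ends of the ray.

The construction consists in solving ordinary differential equations for Taylor coefficients. Its bounds are uniform under small $C^\infty$ changes of the ray and the wall. Since $\Omega_0\to\Pi$ in $C^\infty$, a compact family of rays in $\Pi$ therefore gives uniformly tempered beams for $\Omega_0$. After diagonalization their errors are negligible.

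Let $q$ be a vertex which is not near the ends of the ray. By cutting out loops, we may assume that the ray never leaves $q$ twice in the same direction. Its passages through $q$ then have distinct tangential velocities.

Apply to the trace $\gamma$ of the beam the product of the operators $(ik)^{-1}\partial_s-\partial_s\Theta_l(q)$, taken over the terms belonging to all other passages through $q$. At $q$, this removes those terms to leading order and multiplies the remaining one by a nonzero factor. The same argument applies uniformly to nearby rays. Taking a real or an imaginary part and normalizing, we obtain a real beam $B_q$ with
$$\sum_{l\le p}|\partial_s^l\gamma B_q(q)|\ge1.\tag{3.12}$$
Here $p$ and all the bounds are locally uniform in $q$.

**Proposition 5.** *For every compact $K\subset\partial\Pi\setminus\{D\}$ there is a quasimode which lights a neighbourhood of $K$.*

**Proof.** By Lemma 1(ii), $K\subset O_0^{(i)}$ for some $i$. We use induction on $i$. The case $i=0$ was settled in Section 3.2.

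Let $K\subset O_0^{(i+1)}$. Cover a compact neighbourhood $K_1$ of $K$ by finitely many closed arcs of two kinds. An arc of the first kind lies in $O_0^{(i)}$. An arc of the second kind consists of vertices of a compact family of permitted rays with ends in $O_0^{(i)}$.

By the induction hypothesis, some quasimode $(\Omega,U,E)$ lights a bounded open set $O$ containing $E$, the arcs of the first kind, and the ends of these rays. Let $E_1\subset O\cap\mathcal G$ be a compact neighbourhood of $E$ and of the ends. Outside $E_1$, the walls of $\Omega$ and $\Omega_0$ coincide.

The rays avoid $D$. They also avoid the tails $\{z\ge z^*\}$, from which no ray returns. Choose the beams thin enough to do the same. By temperedness, we can select at most $k^C$ of the beams $B_q$, say $B_1,B_2,\dots$, so that at every point of $K_1\setminus O$ one of them satisfies (3.12) with $1$ replaced by $\frac12$.

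For arbitrary $\xi_i\in[-1,1]$, the sum $B=\sum\xi_iB_i$ satisfies the hypotheses of Lemma 4, with uniform bounds. Fix $\beta$ accordingly, and put $u=\gamma(U+k^{-\beta}B)$.

Let the $\xi_i$ be independent and uniformly distributed. At each $s\in K_1\setminus O$, one of the random variables $u^{(l)}(s)$, $l\le p$, has density at most $ck^\beta$.

Suppose that $\sum_{l\le p+1}|u^{(l)}|<\tau$ at some point of $K_1\setminus O$. By Taylor's formula, $|u^{(l)}|\le k^C\tau$ for all $l\le p$ within distance $\sqrt\tau$ of that point. A union bound over a $\sqrt\tau$-net in $K_1\setminus O$ shows that this event has probability at most $ck^{C+\beta}\sqrt\tau$. This is less than one when $\tau$ is a suitable power of $1/k$.

For some choice of the $\xi_i$, the function $U+k^{-\beta}B$ therefore lights $K_1\setminus O$. Lemma 4 now gives a quasimode which lights $O\cup K_1$. $\blacksquare$

## 4. Exact trapped modes

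### 4.1. The theorem on embedded eigenvalues

**Theorem 6.** *Let a smooth planar waveguide $\Pi^\circ$ satisfy (1.4) and (1.5), and impose either the Dirichlet or the Neumann condition. There is a disc with the following property. For every $m\in\mathbb N$ and $\epsilon>0$ there is a $C^\infty$ field $V$ supported in this disc, with $\|V\|_{C^m}<\epsilon$, such that problem (1.2) in $\Pi^\circ_V$ has eigenvalues*
$$\lambda_1<\lambda_2<\dots\to\infty$$
*embedded in the continuous spectrum. They can be chosen in $\bigcup_n[E_n-2,E_n-1]$.*

### 4.2. An observability estimate

We return to the setting of Section 3. Take a small $\eta>0$, and remove from $\partial\Pi$ the parts lying over:

- the *gaps* $|z-z_*|<\eta$ in all outlets;
- the gap $|z-z(D)|<\eta$ in the outlet containing $D$;
- the tails $z>z_+$.

Call the remaining compact set $\Gamma$. We choose $\eta$ so that $\Pi$ and $\Omega_0$ are straight near the closed gaps. They are also straight near the closed tails, and $\Gamma\subset\mathcal G\setminus\{D\}$.

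**Lemma 7.** *Let $\Omega$ be the domain of a quasimode. For large $k$ and all $w\in\mathcal H$,*
$$\|w\|_{\mathcal H}\le k^7\big(\|b(\cdot,w)\|_{\mathcal H_0^*}+\|\gamma Sw\|_{L^\infty(\Gamma)}\big).\tag{4.1}$$
By locality, $Sw$ is well defined in $\{z<L-1\}$.

**Proof.** We need two facts about the equation $u''+\sigma u=f$ on a fixed interval $I$. Let $I'\subset I$ be a fixed subinterval, and let $T\ge1$. The norms without subscripts are $L^2(I)$ norms.

If $\sigma\ge-T^2$, the explicit formula for solutions gives
$$\|u\|_{L^\infty(I)}+(1+|\sigma|)^{-1/2}\|u'\|_{L^\infty(I)}\le c_T\big(\|u\|_{L^2(I')}+\|f\|\big).\tag{4.2}$$

If $\sigma<-T^2$, multiply the equation by $\zeta_1^2u$, with a fixed cut-off $\zeta_1$. This gives
$$\|\zeta_1u\|\le cT^{-1}(\|u\|+\|f\|).\tag{4.3}$$
The cut-off need not vanish at the right end of $I$ if $u'=-\sqrt{-\sigma}\,u$ there.

Suppose that (4.1) fails along a sequence, and normalize $\|w\|_{\mathcal H}=1$. Transport $w$ to $\Omega_0$. This changes the form by $O(k^{2-m})$, so the residual is still $O(k^{-7})$.

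Use the coercive form $b+(k^2+1)(\cdot,\cdot)_{L^2}$ on $\mathcal H_0$ to subtract a function of norm $O(k^{-7})$ with the same residual. We obtain $\widehat w$ with $\|P\widehat w\|_{L^2}=O(k^{-5})$. It satisfies the boundary condition on the wall, and $\widehat w_p'(L)=-\kappa_p\widehat w_p(L)$ for $\mu_p>\lambda$.

In Green's formula for $\widehat w$, these last modes contribute with a favourable sign. The other modes are bounded by (4.2). We get
$$\|\widehat w\|_{H^1}\le ck\big(\|\widehat w\|_{L^2}+k^{-5}\big),$$
and hence $\|w\|_{L^2}\ge c/k$.

Renormalize so that $\|w\|_{L^2}=1$. Along a subsequence, $w^2dx$ tends to a probability measure $\bar\mu$ on $\overline\Pi\cap\{z\le L\}$. The measures $\widehat w^2dx$ have the same limit, as do $(Sw)^2dx$ in $\{z<L-1\}$.

Let $\mathcal O$ be the plane with the closed tails $\{z\ge z_+\}$ and the closed parts of the wall over the gaps removed. Extend $Sw$ by zero outside $\Omega$, and call the result $\widetilde w$. In $\mathcal O$, the distribution $P\widetilde w$ is the sum of $\mathbf 1_\Omega PSw$ and a single or double layer with density $\pm\gamma Sw$. By (3.2) and our assumption, it is $O(k^{-5})$ in $H^{-2}_{\rm loc}(\mathcal O)$. After a local correction of size $O(k^{-5})$ in $L^2$, it is $O(k^{-3})$ in $L^2$.

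The standard properties of semiclassical defect measures [19, Ch. 5] now apply. In $\mathcal O$, the measure $\bar\mu$ is the projection of a measure $\mu$ on $\mathcal O\times S^1$ with $\xi\cdot\nabla_x\mu=0$. Thus the support of $\mu$ propagates along straight segments in $\mathcal O$, in both directions. It lies over $\overline\Pi$.

Take a point of $\operatorname{supp}\mu$ with $z\ge z_1$, situated before the first gap of its outlet. Follow its line in a direction of nonincreasing $z$. By Lemma 1(i), we leave $\overline\Pi$ while staying in $\mathcal O$, which is impossible. A line from $\{z<z_1\}$ either leaves $\overline\Pi$ or reaches $z=z_1$. So $\bar\mu$ vanishes everywhere before the first gaps.

Next consider a straight rectangle containing a closed gap, and suppose that $\bar\mu$ vanishes on the part preceding the gap. Apply (4.2) and (4.3) to the Fourier coefficients of $\widehat w$, and sum the squares. Let $k\to\infty$ and then $T\to\infty$. We find that $\bar\mu$ vanishes near the whole closed gap.

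Now take a point between this gap and the next gap or the tail. Its line, followed towards nonincreasing $z$, either leaves $\overline\Pi$ or enters a region where $\bar\mu=0$. So $\bar\mu$ vanishes at such points too.

Continue in this way along each outlet. A final use of (4.2) and (4.3) covers the tails, including $z=L$. Thus $\bar\mu=0$, a contradiction. $\blacksquare$

### 4.3. Adding one eigenvalue

**Proposition 8.** *Let an admissible $\Pi$ have independent eigenvalues $\lambda_1,\dots,\lambda_j$. Let $m\ge10$, and let $\lambda=k^2$ run through any sequence (3.1). For all large $n$ there are fields $W\in C_c^\infty(\mathcal G)$, tending to zero in $C^m$, such that $\lambda_1,\dots,\lambda_j$ and $\lambda$ are all eigenvalues in $\Pi_W$.*

**Proof.** By Proposition 5, some quasimode $(\Omega,U,E)$ lights a neighbourhood of $\Gamma$. Apply Section 3.3 with $E_1=E\cup\Gamma$. Write $\Omega=\Phi(\Pi)$, where $\Phi=\Psi\circ(\mathrm{id}+V_0)$.

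*Step 1: the old eigenvalues.* Take a disc about $D$, disjoint from $\overline{\mathcal N}$, on which $U=0$ and $\Phi=\mathrm{id}$. By Lemma 2, there is a finite-dimensional space $\mathcal Z$ of smooth fields supported in this disc on which $F'(0)$ is an isomorphism. For small $f$, the implicit function theorem gives $Z(f)\in\mathcal Z$ such that
$$W(f):=(\mathrm{id}+V_f+Z(f))\circ\Phi-\mathrm{id}=\Phi-\mathrm{id}+V_f\circ\Phi+Z(f)$$
satisfies $F(W(f))=0$. By (3.4) and the bound on $\Psi$,
$$\|Z(0)\|=O(k^{-m}),\qquad\|Z(f)-Z(\tilde f)\|\le k^C\|f-\tilde f\|.$$

*Step 2: the linear problem.* Define
$$\mathcal A_1:\mathcal H_0\times L^2(\partial\Pi)\to\mathcal H^*,\qquad\mathcal A_1(v,f)=b_{Z(0)}(v,\cdot)+a'_{V_f}(U,\cdot).$$
Let $w\in\mathcal H$. Cut it off in $L-1<z<L$ to obtain $\breve w\in H$. Since $H_{\mathcal N}\subset\mathcal H_0$ and $Z(0)$ vanishes on $\mathcal N$,
$$[\breve w]\le\|\mathcal A_1^*w\|+ck^{-M}\|w\|_{\mathcal H}.$$
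Also $\|b_{Z(0)}-b\|=O(k^{-8})$, and $\chi\ge c>0$ on $\Gamma$. Lemmas 7 and 3 give
$$\|w\|_{\mathcal H}\le k^7\Big(\|\mathcal A_1^*w\|+ck^{-8}\|w\|_{\mathcal H}+ck^C\big(\|\mathcal A_1^*w\|+k^{-M}\|w\|_{\mathcal H}\big)\Big).$$
As $C$ does not depend on $M$, we may take $M=C+8$ and absorb the terms containing $\|w\|_{\mathcal H}$. Thus $\mathcal A_1$ has a right inverse whose norm is bounded by a power of $k$.

*Step 3: the nonlinear problem.* In each tail $U$ is a single decaying mode. Therefore $U\in\mathcal H_0$, and $b(U,\cdot)$ is smaller than every power of $1/k$ in $\mathcal H^*$. The support of $Z(f)$ is disjoint from those of $V_f$ and $U$. Hence the equation
$$b_{V_f+Z(f)}(U+v,\cdot)=0$$
can be written as
$$\mathcal A_1(v,f)+b(U,\cdot)+(b_{V_f}-b-a'_{V_f})(U,\cdot)+(b_{V_f}-b)(v,\cdot)+(b_{Z(f)}-b_{Z(0)})(v,\cdot)=0.$$
The last three terms vanish at the origin. On a small ball of radius $\varrho$ they have Lipschitz constant at most $k^C\varrho$. The contraction principle gives a solution $(v,f)$ smaller than every power of $1/k$.

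Since $\|U\|_{\mathcal H}\ge c>0$, the function $U+v\in\mathcal H_0$ is nonzero. By (2.4), $\lambda$ is an eigenvalue in $\Pi_{W(f)}$. The old eigenvalues are kept because $F(W(f))=0$. Finally, $W(f)$ is smooth, compactly supported in $\mathcal G$, and tends to zero in $C^m$. $\blacksquare$

### 4.4. Proof of Theorem 6

We may assume that $m\ge10$ and $\epsilon<\varepsilon_0$. Start with $\Phi_0=\mathrm{id}$. Suppose that $\Phi_j(\Pi^\circ)$ is admissible and has independent eigenvalues $\lambda_1,\dots,\lambda_j$.

For each large $n$, choose a number in $[E_n-2,E_n-1]$ which extends this list independently. Apply Proposition 8 with $m+j$ in place of $m$. Taking $n$ large enough, we obtain $\lambda_{j+1}>\max(\lambda_j,j,\mu_{\min})$, where $\mu_{\min}$ is the lowest threshold. (For $j=0$, omit $\lambda_j$.) We also obtain $\Phi_{j+1}=(\mathrm{id}+W)\circ\Phi_j$ with
$$\|\Phi_{j+1}-\Phi_j\|_{C^{m+j}}\le2^{-j-2}\epsilon .$$
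The waveguide $\Phi_{j+1}(\Pi^\circ)$ is admissible and has the eigenvalues $\lambda_1,\dots,\lambda_{j+1}$.

The fields $\Phi_j-\mathrm{id}$ converge in $C^\infty$ to a field $V$ supported in $\overline{\mathcal G}$, with $\|V\|_{C^m}\le\epsilon/2$. Each $\lambda_i$ is an eigenvalue in $\Phi_j(\Pi^\circ)$ for all $j\ge i$. By the closedness property in Section 2.1, it is an eigenvalue in $\Pi^\circ_V$. $\blacksquare$

## 5. Related spectral problems

### 5.1. Localization in a thin strip

Let $\Pi$ be a waveguide with one outlet given by Theorem 6, where the $E_n$ are taken to be the thresholds. Discarding finitely many eigenvalues, we may assume that $\kappa_p(\lambda_j)\ge1$ for all $p$ with $\mu_p>\lambda_j$.

Let $\Xi_T$ be obtained by gluing $\Pi\cap\{z\le T\}$ to its mirror image in the line $z=T$. In each half, $z$ is measured from the corresponding end. The domain $h\,\Xi_{1/h}$ is a thin strip with distorted ends, of the type studied in [5]. Its eigenvalues are those of $\Xi_{1/h}$ multiplied by $h^{-2}$.

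**Theorem 9.** *For each $j$ and all large $T$, problem (1.2) in $\Xi_T$ has an eigenvalue $\lambda$ with $|\lambda-\lambda_j|\le c_je^{-T}$. For $T$ outside a set of finite measure, every normalized eigenfunction with such an eigenvalue satisfies*
$$\|u\|_{L^2(\Xi_T\cap\{z>Z\})}\le c_j'e^{-Z/2},\qquad L\le Z\le T.$$

**Proof.** The trapped mode decays like $e^{-z}$ or faster. Cutting it off near $z=T$ and using the spectral theorem gives the first assertion.

For the second, it suffices to treat $u$ even or odd about $z=T$. Its evanescent coefficients are multiples of $\cosh\kappa_p(\lambda)(T-z)$ or $\sinh\kappa_p(\lambda)(T-z)$. Their sum satisfies the required bound. At $z=L$ they satisfy the decay condition for $\lambda_j$ up to $O(e^{-T})$. By the Fredholm property, $u=w+O(e^{-T})$ in $\mathcal H$ for some $w\in\mathcal W_{\lambda_j}$.

Write the vector of propagating coefficients of $w$ as $e^{-iz\mathsf B}\mathsf x+e^{iz\mathsf B}\mathsf y$, where $\mathsf B=\operatorname{diag}(\lambda_j-\mu_p)^{1/2}$. On the complexification of $\mathcal W_{\lambda_j}$, Green's formula gives $|\mathsf B^{1/2}\mathsf x|=|\mathsf B^{1/2}\mathsf y|$. Hence $\mathsf y=\mathsf S\mathsf x$ for a fixed matrix $\mathsf S$.

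On $[L,T]$, the propagating coefficients of $u$ and $w$, and their derivatives, differ by $O(Te^{-T})$. The parity of $u$ therefore gives
$$(I\pm e^{2iT\mathsf B}\mathsf S)\,\mathsf x=O(Te^{-T}).$$

The determinant of this system is a finite exponential sum in $T$ with real frequencies and constant term $1$. By Vandermonde's formula, for some $r$ the sum of the moduli of its derivatives of orders below $r$ is bounded away from zero. So its modulus is less than $\tau$ on a set of measure $O(\tau^{1/r})$ in any unit interval. In particular, its modulus is at least $e^{-T/4}$ outside a set of finite measure.

For the remaining $T$ we have $\mathsf x=O(Te^{-3T/4})$. The propagating part of $u$ then has $L^2$ norm $O(e^{-T/2})$. $\blacksquare$

Thus both the Dirichlet and the Neumann problems in a thin strip can have infinitely many series of eigenfunctions localized at the ends, with no symmetry about the axis.

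### 5.2. Cases not covered

The sequence in Theorem 6 may grow very fast, and the proof gives no useful lower bound for its counting function. Hypothesis (1.4) is used in Lemma 7 to control waves travelling along the axes of the outlets. The theorem therefore covers every slightly bent strip. It does not decide whether the straight strip itself has arbitrarily small, compactly supported smooth deformations with infinitely many trapped modes.

## References

1. A. Aslanyan, L. Parnovski, D. Vassiliev, Complex resonances in acoustic waveguides, *Quart. J. Mech. Appl. Math.* 53 (2000), 429–447.
2. V. M. Babich, V. S. Buldyrev, *Short-Wavelength Diffraction Theory*, Springer, 1991.
3. C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, *SIAM J. Control Optim.* 30 (1992), 1024–1065.
4. N. Burq, M. Zworski, Bouncing ball modes and quantum chaos, *SIAM Rev.* 47 (2005), 43–49.
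5. G. Cardone, T. Durante, S. A. Nazarov, The localization effect for eigenfunctions of the mixed boundary value problem in a thin cylinder with distorted ends, arXiv:0910.1454.
6. G. Cardone, T. Durante, S. A. Nazarov, Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation, arXiv:1512.06891.
7. J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, *J. Differential Geom.* 17 (1982), 15–53.
8. L. Chesnel, V. Pagneux, From zero transmission to trapped modes in waveguides, arXiv:1812.04964.
9. T. Christiansen, M. Zworski, Spectral asymptotics for manifolds with cylindrical ends, *Ann. Inst. Fourier* 45 (1995), 251–263.
10. E. B. Davies, L. Parnovski, Trapped modes in acoustic waveguides, *Quart. J. Mech. Appl. Math.* 51 (1998), 477–492.
11. D. V. Evans, M. Levitin, D. Vassiliev, Existence theorems for trapped modes, *J. Fluid Mech.* 261 (1994), 21–31.
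12. H. Hawkins, L. Parnovski, Trapped modes in a waveguide with a thick obstacle, arXiv:math/0111103.
13. M. McIver, An example of non-uniqueness in the two-dimensional linear water wave problem, *J. Fluid Mech.* 315 (1996), 257–266.
14. S. A. Nazarov, Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide, *Funct. Anal. Appl.* 47 (2013), 195–209.
15. L. Parnovski, Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends, *Internat. J. Math.* 6 (1995), 911–920.
16. J. Ralston, Gaussian beams and the propagation of singularities, in *Studies in Partial Differential Equations*, MAA Stud. Math. 23, 1982, 206–248.
17. F. Rellich, Das Eigenwertproblem von $\Delta u+\lambda u=0$ in Halbröhren, in *Studies and Essays Presented to R. Courant*, Interscience, 1948, 329–344.
18. K. J. Witsch, Examples of embedded eigenvalues for the Dirichlet Laplacian in perturbed waveguides, *Math. Methods Appl. Sci.* 12 (1990).
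19. M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
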